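\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\X{{\mathfrak X}}
\def\W{{\dot W}}
\def\HH{{\ddot H}}
\def\V{{\ddot V}}
\def\al{\alpha}
\def\lm{\lambda}
\def\bL{{\boldsymbol\Lambda}}

\begin{document}
\title[Semisimple representations at arbitrary parameters]
{Skew regions, tableaux and the $\X$-semisimple representations of double affine Hecke algebras at arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

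\begin{abstract}
We classify and construct the irreducible $\X$-semisimple modules over the double affine Hecke algebra of any affine root system, for all values of the parameters. Such a module is determined by a weight, a cone of translations, a region parallel to the cone, and an irreducible representation of their common stabilizer.

For $GL_n$ these data are listed explicitly, as diagrams built from five kinds of pieces, and the algebra acts on standard tableaux. This extends the theorem of Cherednik and Suzuki--Vazirani to all parameters, all eigenvalues and all characteristics.
\end{abstract}
\maketitle

\section{Introduction}

Young's seminormal form describes an irreducible representation of the symmetric group through a basis of common eigenvectors labeled by standard tableaux. Representations of affine Hecke algebras with such a basis are called calibrated, and were studied by Cherednik \cite{C1} and Ram \cite{Ra}. Their counterparts for double affine Hecke algebras are the $\X$-semisimple modules.

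For $GL_n$, Cherednik \cite{C2} announced, and Suzuki and Vazirani \cite{SV} proved, that the irreducible $\X$-semisimple modules correspond to periodic skew diagrams. The theorem of \cite{SV} assumes that the Hecke parameter $q$ is not a root of unity, that the central element $\xi$ acts by $q^\kappa$ for a nonzero integer $\kappa$, and that all eigenvalues are powers of $q$.

Our aim is to remove all these hypotheses, together with the restriction to type $A$. We allow every affine root system, including $C^\vee C_n$, unequal parameters and roots of unity. The field is arbitrary, except that characteristic $2$ is excluded when a coroot is divisible by $2$. This exception does not arise for $GL_n$.

The main result, Theorem~\ref{th:main}, is a bijection between the irreducible $\X$-semisimple modules and the conjugacy classes of quadruples $(\zeta,\sigma,F,\rho)$. Here $\zeta$ is a weight, $\sigma$ is a cone of translations, $F$ is a region parallel to $\sigma$ satisfying two explicit local conditions, and $\rho$ is an irreducible representation of the stabilizer of $(\zeta,\sigma,F)$. The generators act by seminormal formulas on the alcoves of $F$.

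The cone is the new ingredient. In \cite{Ra,SV}, an intertwining operator whose square vanishes acts by zero on an irreducible module. This fails when $\xi$ acts by a root of unity. A wall can then be passable in one direction only, and $\sigma$ records the direction.

For $GL_n$ we determine all the quadruples (Theorem~\ref{th:GL}). For $q\ne1$ they are described by diagrams whose pieces are skew Young diagrams, cylindric or periodic skew diagrams, doubly periodic planes, or diagonal strips. Neighboring strips are joined by arrows, and each plane or strip carries one continuous parameter.

Let us indicate the relation to earlier work. Cherednik \cite[Section 6]{C2}, \cite{C3} gave criteria, for reduced root systems, for cyclic modules to be semisimple. He also studied perfect representations and the rank one case at roots of unity. For $GL_n$ at roots of unity, Bittmann, Chandler, Mellit and Novarini \cite{BCMN} introduced doubly periodic tableaux and gave a classification theorem for graded modules in terms of them. In our list their tableaux are those on a single piece of type (IV) with $r=1$; the strips give further modules. Cylindric tableaux occur for affine Hecke algebras in \cite[Section 7]{Ra}.

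The use of regions and the reduction to rank two are due to Ram; see \cite{Pa,DR} for affine Hecke algebras with unequal parameters. We recover a diagram from its contents by the method of \cite{SV}. One-way walls have a rank one precedent in weight modules over generalized Weyl algebras \cite{DGO}. A commutative subalgebra comparable to our translation operators is used for affine nilCoxeter algebras in \cite{BL}.

The paper is organized as follows. Section~\ref{s:root} fixes the root data and parameters. Section~\ref{s:comb} is combinatorial: it defines skew triples and lists them for $GL_n$. In Section~\ref{s:rep} we study intertwining operators, construct the modules and prove the classification.

\section{The affine root system and weights}\label{s:root}

\subsection{Roots and the Weyl group}
Let $E$ be a Euclidean affine space with space of translations $\vec E$. We write $\nu'$ for the linear part of an affine function $\nu$. Let $\dot R$ be an irreducible reduced affine root system of affine functions on $E$ (see \cite{Ma}); the linear parts of the roots need not span $\vec E^*$. A root $\al$ has a wall $H_\al$ and a reflection $s_\al$, with $s_\al\nu=\nu-\langle\nu,\al^\vee\rangle\al$. Fix an alcove $A$, with simple roots $\al_i$ and simple reflections $s_i$. Let $m_{ij}$ be the order of $s_is_j$. A \emph{ridge} is a face of codimension two of an alcove.

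We fix two further data.
\begin{itemize}
\item A group $\W$ of isometries which preserves $\dot R$ and contains the $s_\al$, and whose translations $\tau_\lm$ $(\lm\in L)$ form a lattice $L$ of full rank in $\vec E$.
\item A finitely generated $\W$-stable group $X\supset\dot R$ of affine functions such that $\langle X,\al^\vee\rangle\subset\Z$ for all $\al$, the linear parts span $\vec E^*$, and the constants in $X$ form an infinite cyclic group $\Z\delta$.
\end{itemize}
Then $L$ has finite index in $\W$ and finitely many orbits on $\dot R$, and $\nu'(\lm)\in\Z\delta$ for $\nu\in X$, $\lm\in L$. We have $\W=\Omega\ltimes\langle s_i\rangle$, where $\Omega$ is the stabilizer of $A$.

For $w\in\W$ put $A_w=w^{-1}A$. The root $w^{-1}\al_i$ is positive on $A_w$, and its wall is the only one separating $A_w$ from $A_{s_iw}$. For $F\subset E$ and $\lm\in L$ put
$$\W^F=\{w\in\W\mid A_w\subset F\},\qquad w+\lm=w\tau_{-\lm}.$$
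Then $A_{w+\lm}=A_w+\lm$, and $wg+\lm=(w+g\lm)g$ for $g\in\W$.

\subsection{Parameters and weights}
Call $\al$ \emph{even} if $\langle X,\al^\vee\rangle=2\Z$. Let $\F$ be a field, of characteristic different from $2$ if there are even roots. Put $\X=\{x^\nu\mid\nu\in X\}$ and $\xi=x^\delta$. Let $\F(\X)$ be the fraction field of $\F[\X]$.

Choose $q_\al\in\F^\times$ for all roots and $\tilde q_\al\in\F$ for even roots, constant on $\W$-orbits. Put
$$
b_\al=\frac{q_\al-1}{1-x^\al}\quad(\al\text{ not even}),\qquad
b_\al=\frac{q_\al-1+\tilde q_\al x^\al}{1-x^{2\al}}\quad(\al\text{ even}).
$$
For $\tilde q_\al=q_\al-1$ the two formulas agree. General $\tilde q_\al$ accounts for the nonreduced root systems. We have $b_\al+b_{-\al}=q_\al-1$. Put
$$
c_\al=q_\al-b_\al,\qquad \Delta_\al=c_\al c_{-\al}=q_\al+b_\al b_{-\al},\qquad
\partial_\al f=b_\al(f-s_\al f).
$$
The operator $\partial_\al$ preserves $\F[\X]$, and $\Delta_\al$ is a nonzero rational function of $x^\al$.

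A \emph{weight} is a homomorphism $\zeta:\X\to\F^\times$, and $(w\zeta)(x^\nu)=\zeta(x^{w^{-1}\nu})$. Put
$$Z(\zeta)=\{\al\mid b_\al\text{ has a pole at }\zeta\},\qquad
P(\zeta)=\{\al\notin Z(\zeta)\mid\Delta_\al(\zeta)=0\}.$$
The walls of these roots are called \emph{singular walls} and \emph{$P$-walls} respectively.

If $\beta\in Z(\zeta)$, then $s_\beta\zeta=\zeta$. Hence $\partial_\beta$ preserves the functions regular at $\zeta$, and $f\mapsto(\partial_\beta f)(\zeta)$ is a derivation at $\zeta$. This derivation is nonzero on $x^\nu$ if $\langle\nu,\beta^\vee\rangle$ generates $\langle X,\beta^\vee\rangle$.

Finally put
$$L_\zeta=\{\lm\in L\mid \tau_\lm\zeta=\zeta,\ \beta'(\lm)=0\text{ for all }\beta\in Z(\zeta)\}.$$

\begin{lemma}\label{lem:orbit}
{\rm(i)} If $\zeta(\xi)$ is a root of unity, then $\W\zeta$ is finite. Otherwise $L_\zeta=0$ and $P(\zeta)$ is finite.

{\rm(ii)} The stabilizer of $\zeta$ is transitive on the components of the complement of the singular walls. Let $D$ be such a component and $G$ the stabilizer of $(\zeta,D)$. Then $w\mapsto w\zeta$ induces a bijection $\W^D/G\to\W\zeta$, and $G\cap L=L_\zeta$.
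\end{lemma}

\begin{proof}
(i) This follows from $(\tau_\lm\zeta)(x^\nu)=\zeta(x^\nu)\zeta(\xi)^{\nu'(\lm)/\delta}$, since each $\Delta_\al$ vanishes for only finitely many values of $x^\al$.

(ii) The reflections in the singular walls fix $\zeta$, so they permute the singular walls. The group they generate is therefore transitive on the components. This gives the first assertion and the surjectivity. If $w,w_1\in\W^D$ and $w\zeta=w_1\zeta$, then $w^{-1}w_1$ fixes $\zeta$ and maps $A_{w_1}$ to $A_w$, so it lies in $G$. Finally, a translation preserves $D$ if and only if it is parallel to all singular walls.
\end{proof}

\subsection{The case of $GL_n$}\label{ss:GL}
Let $n\ge2$, and let $E$ be the space of functions $y:\Z\to\R$ with $y(i+n)=y(i)+1$. The group $X$ is generated by the functions $\epsilon_i(y)=-y(i)$, and $\delta=1$. The roots are $\al_{ij}=\epsilon_i-\epsilon_j$ with $i\not\equiv j$; congruences of indices are always modulo $n$. No root is even, and there is a single parameter $q$.

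The alcove $A$ consists of the increasing functions, and $\al_i=\al_{i,i+1}$. The group $\W$ consists of the bijections $w:\Z\to\Z$ with $w(i+n)=w(i)+n$, acting by $y\mapsto y\circ w^{-1}$. Its subgroup $\Omega$ is generated by $\pi:i\mapsto i+1$. On $A_w$ we have $y(i)<y(j)$ if and only if $w(i)<w(j)$.

Put $x_i=x^{\epsilon_i}$. A weight is a sequence $\zeta_i=\zeta(x_i)$ with
$$\zeta_{i+n}=p\,\zeta_i,\qquad p=\zeta(\xi)^{-1}.$$
Suppose $q\neq1$. Then $\al_{ij}\in Z(\zeta)$ means $\zeta_i=\zeta_j$, and $\al_{ij}\in P(\zeta)$ means $\zeta_i/\zeta_j=q^{\pm1}$. If $p$ is a root of unity, the real span $\R L_\zeta$ consists of the functions $\lm:\Z\to\R$ such that $\lm(i)$ depends only on the class of $\zeta_i$ in $\F^\times/\langle p\rangle$.

\section{Skew regions, diagrams and tableaux}\label{s:comb}

\subsection{Skew triples}\label{ss:skew}
Let $\zeta$ be a weight. The signs $(+,0,-)$ of the linear forms $\beta'$, $\beta\in P(\zeta)$, divide $\R L_\zeta$ into finitely many relatively open rational convex cones. We call them the \emph{cones} of $\zeta$. If $\zeta(\xi)$ is not a root of unity, the only cone is $\{0\}$.

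A wall $H_\beta$ is \emph{parallel} to a cone $\sigma$ if $\beta'$ vanishes on $\sigma$. All singular walls are parallel to $\sigma$. A \emph{$\sigma$-region} is a component of what remains of $E$ after removing the singular walls and the $P$-walls parallel to $\sigma$. For a $\sigma$-region $F$, consider the condition

\smallskip
\noindent(S1) No alcove in $F$ has a facet on a singular wall.
\smallskip

Assume (S1), and take a ridge of an alcove in $F$ which lies on exactly one singular wall $H_\beta$. Let $C_0,\dots,C_{m-1}$ be the successive alcoves around the ridge on the same side of $H_\beta$ as $F$. Let $H_{\beta_k}$ be the wall between $C_{k-1}$ and $C_k$, and put
\begin{equation}\label{eq:Phi}
\Phi_k=\Delta_{\beta_1}\Delta_{\beta_2}\cdots\Delta_{\beta_k}.
\end{equation}
The $k$ with $C_k\subset F$ form an interval $[k_-,k_+]\subset[1,m-2]$. The wall of $\beta_{k_-}$ is a $P$-wall parallel to $\sigma$. As $H_\beta$ is also parallel to $\sigma$, so is every wall through the ridge. In particular no $P$-wall separates $C_{k_-}$ from $C_{k_+}$.

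Since $s_\beta$ fixes $\zeta$ and $s_\beta\beta_k=\pm\beta_{m-k}$, the interval $[k_-,k_+]$ is either equal to or disjoint from its image under $k\mapsto m-1-k$. Our second condition is

\smallskip
\noindent(S2) At each such ridge with $k_-+k_+=m-1$, we have $(\partial_\beta\Phi_{k_-})(\zeta)=0$.
\smallskip

Reversing the numbering or replacing $\beta$ by $-\beta$ only changes the sign of this value.

\begin{definition}
A \emph{skew triple} $(\zeta,\sigma,F)$ consists of a weight $\zeta$, a cone $\sigma$ of $\zeta$, and a $\sigma$-region $F$ satisfying (S1) and (S2). Its stabilizer in $\W$ is denoted by $\Gamma=\Gamma(\zeta,\sigma,F)$.
\end{definition}

The group $\Gamma$ acts freely on $\W^F$ on the right. It contains a lattice of finite index, so its irreducible representations over $\F$ are finite-dimensional.

Given $\zeta$ and $\sigma$, write $w\le w_1$ if every $\beta\in P(\zeta)$ which is positive on $A_w$ and negative on $A_{w_1}$ satisfies $\beta'<0$ on $\sigma$. This is a preorder, invariant under right multiplication by $\Gamma$. If $w,w_1\in\W^F$ and $\lm\in\sigma\cap L_\zeta$, then $\tau_\lm\in\Gamma$ and
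\begin{equation}\label{eq:directed}
w\le w+\lm,\qquad w\le w_1+k\lm\quad\text{for }k\gg0.
\end{equation}
In particular any two elements of $\W^F$ have a common upper bound in $\W^F$.

\subsection{Diagrams and tableaux}\label{ss:diag}
In the rest of this section we treat $GL_n$ with $q\neq1$, and fix $p\in\F^\times$. Let $[c]$ be the class of $c$ in $\F^\times/\langle p\rangle$. Let $d$, $e$ and $\bar e$ be the orders of $p$, $q$ and $[q]$. Let $r$ be the least positive integer with $p^r\in\langle q\rangle$. Any of these may be $\infty$.

The box $(a,b)\in\Z^2$ lies in row $a$, column $b$ and diagonal $b-a$, and has \emph{height} $a+b$. A \emph{band} is a nonempty subset of $\Z^2$ with the following properties. It meets an interval of diagonals, each in a finite run of consecutive boxes. The heights of the first boxes of two adjacent diagonals differ by $1$, and so do those of the last boxes.

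A connected skew Young diagram is a finite band whose extreme diagonals each contain one box. A connected periodic skew diagram of period $(m,-\ell)\ne0$ is a band invariant under translation by $(m,-\ell)$; this forces $m\ell\ge0$.

\begin{definition}
A \emph{piece} consists of a set $\Lambda\subset\Z^2$, a group $\Pi$ of translations preserving $\Lambda$, a homomorphism $h:\Pi\to\Z$, and a \emph{content} function $c(a,b)=c_0q^{b-a}$ with $c_0\in\F^\times$. The triple $(\Lambda,\Pi,h)$ is required to be one of the following.
\begin{enumerate}
\item[(I)] $(d=\infty)$ $\Lambda$ is a connected skew Young diagram with fewer than $\bar e$ diagonals, and $\Pi=0$.
\item[(II)] $(d=\infty,\ e<\infty)$ $\Lambda$ is a connected periodic skew diagram of period $(m,-\ell)$, with $m,\ell\ge1$ and $m+\ell=e$. Here $\Pi=\Z(m,-\ell)$ and $h=0$.
\item[(III)] $(d=e=\infty,\ r<\infty)$ Write $p^r=q^{-\kappa}$. Then $\Lambda$ is a connected periodic skew diagram of period $(m,-\ell)$ with $m+\ell=\kappa$, and either $m\ge1$, $\ell\ge0$ or $m\le0$, $\ell\le-1$. Here $\Pi=\Z(m,-\ell)$ and $h(m,-\ell)=r$.
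\item[(IV)] $(d,e<\infty)$ $\Lambda=\Z^2$ and $\Pi=\Z(m,-\ell)\oplus\Z(a,b)$, where
$$m,\ell\ge1,\quad m+\ell=e,\quad \ell a+mb>0,\quad q^{b-a}=p^r.$$
Here $h(m,-\ell)=0$ and $h(a,b)=r$.
\item[(V)] $(d<\infty)$ $\Lambda$ is a \emph{strip}, that is, a nonempty union of fewer than $\bar e$ consecutive complete diagonals. Here $\Pi=\Z(1,1)$ and $h(1,1)=d$.
\end{enumerate}
The \emph{degree} of a piece is $\sharp(\Lambda/\Pi)$, and its \emph{support} is $\{[c(u)]\mid u\in\Lambda\}$. We identify pieces which differ by a translation (carrying the contents along) and by multiplication of $c$ by a power of $p$.
\end{definition}

Two properties can be read off from the list.
\begin{enumerate}
\item[(P1)] $h$ is the restriction of a real linear form on $\Z^2$ with positive coefficients.
\item[(P2)] The map $(a,b)\mapsto(b-a,h(a,b))$ is an isomorphism from $\Pi$ onto the group $\{(k,j)\mid q^k=p^j\}$ in types (II)--(IV), and onto its subgroup $k=0$ in types (I) and (V).
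\end{enumerate}

\begin{definition}
Take a finite set of pieces with disjoint supports and total degree $n$. For each ordered pair of pieces of type (I) or (V), draw an edge between them if $[qc]=[c']$. Here $c$ is the content of the last diagonal of the first piece, and $c'$ is that of the first diagonal of the second.

If $d=\infty$, a \emph{diagram} of degree $n$ is such a set with no edges. If $d<\infty$, it is such a set together with an orientation of the edges which has no oriented cycle.
\end{definition}

\begin{definition}
A \emph{tableau} on a diagram $\bL$ is a map $T$ from the disjoint union of its pieces to $\Z$ which satisfies
$$T(u+\gamma)=T(u)+n\,h(\gamma)\qquad(u\in\Lambda,\ \gamma\in\Pi)$$
on each piece, and induces a bijection $\bigsqcup\Lambda/\Pi\to\Z/n\Z$. It is \emph{standard} if it increases along the rows and columns of each piece. If $i=T(u)+jn$, we put $c_T(i)=c(u)p^j$ and say that $i$ \emph{belongs to} the piece containing $u$.
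\end{definition}

By (P2), $c_T(i)$ is well defined for every $i\in\Z$.

\subsection{The skew triples of $GL_n$}
Let $\zeta$ be a weight with $\zeta(\xi)=p^{-1}$, let $\sigma$ be a cone, and let $F$ be a $\sigma$-region. Put $K_c=\{i\in\Z\mid\zeta_i=c\}$. Say that $c$ and $qc$ are \emph{linked} if $K_c$ and $K_{qc}$ are nonempty and the elements of $\sigma$ are constant on $K_c\cup K_{qc}$.

If $\zeta_i$ and $\zeta_j$ are equal or linked, then $y(j)-y(i)$ has constant sign on $F$. We write $i\prec j$ if this sign is positive. These inequalities define $F$.

\begin{lemma}\label{lem:C}
The triple $(\zeta,\sigma,F)$ is skew if and only if the following holds.

\smallskip\noindent
{\rm(C)} If $i,j\in K_c$, $i\prec j$ and $i\not\equiv j$, then for each $\varepsilon=\pm1$ the value $q^\varepsilon c$ is linked to $c$, and $i\prec k\prec j$ for some $k\in K_{q^\varepsilon c}$.
\end{lemma}

\begin{proof}
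For $T\in\W^F$, list the integers $i$ in the order of the values $T(i)$. Condition (S1) says that two neighbors in such a list never have the same value of $\zeta$. A ridge as in (S2) has $m=3$, so $n\ge3$, and it corresponds to three successive terms with values $c,q^{\pm1}c,c$. The zeros of
$$\frac{(1-qz)(1-qz^{-1})}{(1-z)(1-z^{-1})}$$
are simple unless $q=-1$, in which case there is a double zero. So (S2) is automatic for $q=-1$, and forbids such ridges for $q\ne-1$. It follows that (C) implies (S1) and (S2).

Conversely, suppose that the triple is skew and that (C) fails for $(i,j,\varepsilon)$. Choose such a failure and $T\in\W^F$ with $T(j)-T(i)$ minimal. No element of $K_c$ lies between $i$ and $j$, since it would be incongruent to one of them and would give a smaller failure.

By (S1), $T(j)-T(i)\ge2$. Let $i_1$ follow $i$ and let $j_1$ precede $j$ in the list. If $\zeta_{i_1}$ were not linked to $c$, then $s_{T(i)}T$ would lie in $\W^F$. This raises $T(i)$, and does not raise $T(j)$ because $j\not\equiv i$, contradicting minimality. So $\zeta_{i_1}$ is linked to $c$, and likewise $\zeta_{j_1}$. Since (C) fails,
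$$\zeta_{i_1}=\zeta_{j_1}=q^{-\varepsilon}c\neq q^\varepsilon c.$$
In particular $q\ne-1$, and (S2) gives $i_1\ne j_1$.

If $i_1\not\equiv j_1$, minimality yields an element of $K_c$ between $i_1$ and $j_1$. If $j_1=i_1+kn$, then $p^k=1$, so $i+kn\in K_c$, and $T(i)<T(i+kn)=T(j)-2$. In both cases an element of $K_c$ lies between $i$ and $j$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:diag}
The diagrams $\bL$ of degree $n$ are in bijection with the $\W$-orbits of skew triples with $\zeta(\xi)=p^{-1}$. Under this bijection $\W^F$ is the set of standard tableaux on $\bL$, and $(T\zeta)_i=c_T(i)$.

If $d=\infty$, then $\Gamma$ is trivial. If $d<\infty$, then $\Gamma$ is free abelian with one generator for each piece, namely the translation of that piece by $(1,1)$.
\end{proposition}

\begin{proof}
({\it Step 1}) We attach a triple to $\bL$. Take the disjoint union of the sets $\Lambda\times\Z$, and identify $(u+\gamma,j)$ with $(u,j+h(\gamma))$ for $\gamma\in\Pi$. The shift $j\mapsto j+1$ acts freely with $n$ orbits. Identify this set with $\Z$ so that the shift becomes $i\mapsto i+n$. Two such identifications differ by an element of $\W$. Put $\zeta_{(u,j)}=c(u)p^j$.

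Tableaux are now the elements of $\W$, through $T(u,j)=T(u)+jn$. Points of $E$ are the real functions on the pieces with $y(u+\gamma)=y(u)+h(\gamma)$. Let $F$ be the convex set of those $y$ which increase along rows and columns. It is nonempty by (P1).

If $d=\infty$, let $\sigma=\{0\}$. If $d<\infty$, let $\sigma$ consist of the functions which are constant on each piece and decrease strictly along each arrow. This set is nonempty because there is no oriented cycle, and it is a cone of $\zeta$ by Section~\ref{ss:GL}.

By (P1), (P2) and the disjointness of the supports, each nonempty $K_c$ is the bijective image of one diagonal of one set $\Lambda\times\{j\}$. Linked values are exactly those coming from adjacent diagonals. For types (I) and (V) this uses that there are fewer than $\bar e$ diagonals.

Two adjacent diagonals form a zigzag, on which every $y\in F$ increases with the height. On a strip with only one diagonal the same holds by periodicity. Hence $F$ is a $\sigma$-region. Between two boxes of a diagonal in different $\Pi$-orbits there are boxes of both adjacent diagonals. So (C) holds and the triple is skew.

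({\it Step 2}) Conversely, let $(\zeta,\sigma,F)$ be skew. We claim that for linked $c,qc$ the chains $K_c$ and $K_{qc}$ alternate under $\prec$.

If $d=\infty$, the elements of a chain are pairwise incongruent. So the chains are finite, and the claim follows from (C). Moreover a nonempty $K_c$ is a singleton unless $c$ is linked to both $q^{\pm1}c$.

If $d<\infty$, then $K_c$ is a union of some number $\mu(c)$ of progressions of step $dn$, lying in distinct classes modulo $n$. If $\mu(c)\ge2$, consecutive elements of $K_c$ are incongruent. By (C), both $q^{\pm1}c$ are then linked to $c$, and $\mu(q^{\pm1}c)\ge\mu(c)$. Thus all the $q^kc$ are successively linked and have $\mu\ge2$, and (C) gives the claim. Otherwise $K_c$ and $K_{qc}$ are single progressions. Along each of them $y$ increases in steps of $d$, so they alternate.

({\it Step 3}) Fix $c_0$ with $K_{c_0}\ne\emptyset$. Let $J\ni0$ be the largest interval such that $q^kc_0$ and $q^{k+1}c_0$ are linked whenever $k,k+1\in J$. Only finitely many classes $[\zeta_i]$ occur, and linking is invariant under multiplication by $p$. If $\sharp J\ge\bar e$, then all classes $[q^kc_0]$ occur and the elements of $\sigma$ are constant on them. So either $J=\Z$ and $\bar e<\infty$, or $\sharp J<\bar e$.

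Place the elements of $K_{q^kc_0}$ $(k\in J)$, in order, in consecutive boxes of diagonal $k$. Do this so that on any two adjacent diagonals the heights form an interval and increase with $\prec$. By Step 2 this is possible, and the position of one diagonal determines that of its neighbors. We obtain a set $\Lambda\subset\Z^2$ and a map $\psi:\Lambda\to\Z$, unique up to translation by $\Z(1,1)$.

Let $q^k=p^j$, with $k=0$ if $J$ is finite. Adding $jn$ maps $K_c$ to $K_{q^kc}$ and preserves $\prec$. By uniqueness there is exactly one $\gamma=(a,b)$ with
$$b-a=k,\qquad \Lambda+\gamma=\Lambda,\qquad \psi(u+\gamma)=\psi(u)+jn.$$
These $\gamma$ form a group $\Pi$, and we put $h(\gamma)=j$. Then (P2) holds. Since $\psi$ is injective on diagonals, $\psi(u)\equiv\psi(u_1)$ if and only if $u-u_1\in\Pi$.

If $J$ is finite, Step 2 shows that we have a piece of type (I) or (V). If $J=\Z$ and $d=\infty$, then $\Lambda$ is a periodic band. The group $\{(k,j)\mid q^k=p^j\}$ is then generated by $(e,0)$ or by $(-\kappa,r)$, as in (II) or (III). If $J=\Z$ and $d<\infty$, then $e<\infty$ and $\Lambda=\Z^2$. That group then has a basis $(e,0),(k,r)$, as in (IV).

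It remains to check the inequalities in (II)--(IV). Suppose that $0\ne(a,b)\in\Pi$ with $a,b\ge0$. Then $\Lambda$ contains a path of steps to the right and down from some $u$ to $u+(a,b)$. Indeed this is clear for $\Z^2$; for a band we have $ab=0$, and the first boxes of the diagonals form a row or a column. Hence $h(a,b)>0$. This gives all the conditions on $m$ and $\ell$. It also gives $\ell a+mb>0$ in (IV), because
$$e\,(a,b)-(a-b)(m,-\ell)=(\ell a+mb)(1,1)$$
and $h$ takes the value $er>0$ on the left side.

Replacing $c_0$ by a linked value or by $pc_0$ gives the same piece. The distinct pieces have disjoint supports and total degree $n$. The two values at an edge are not linked. So there are no edges if $d=\infty$, and $\sigma$ orients the edges without cycles if $d<\infty$. This construction and that of Step 1 are inverse to each other.

({\it Step 4}) The stabilizer of $\zeta$ acts trivially on $\R L_\zeta$. So $\Gamma$ consists of the elements of $\W$ preserving each $K_c$ and the relation $\prec$. Such an element fixes finite chains pointwise. It shifts each infinite chain by some number of places, and this number is the same for linked values and for $c$ and $pc$. Conversely, any such system of shifts is an element of $\Gamma$.
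\end{proof}

\section{Representations of the double affine Hecke algebra}\label{s:rep}

We return to the general data of Section~\ref{s:root}.

\subsection{The algebra and its intertwining operators}

\begin{definition}[\cite{C3,Ma}]
The double affine Hecke algebra $\HH$ is generated by $\F[\X]$, the group $\Omega$ and elements $t_i$, with the relations
\begin{enumerate}
\item[(H1)] $(t_i-q_{\al_i})(t_i+1)=0$;
\item[(H2)] $t_if-s_i(f)t_i=\partial_{\al_i}f$ for $f\in\F[\X]$;
\item[(H3)] $\omega f\omega^{-1}=\omega(f)$, and $\omega t_i\omega^{-1}=t_j$ if $\omega\al_i=\al_j$, for $\omega\in\Omega$;
\item[(H4)] $B_{ij}=0$ whenever $i\neq j$ and $m_{ij}<\infty$, where $B_{ij}=t_it_jt_i\cdots-t_jt_it_j\cdots$ with $m_{ij}$ factors in each product.
\end{enumerate}
\end{definition}

For $GL_n$ this is the algebra $\HH_n(q)$ of \cite{SV}.

We use the following result of Lusztig \cite[Proposition 5.2]{Lu}: the elements $s_lc_{-\al_l}+b_{\al_l}$ $(l=i,j)$ of $\F(\X)\rtimes\langle s_i,s_j\rangle$ satisfy the braid relation of length $m_{ij}$. This identity is polynomial over $\Z$ in the parameters, so it holds for all parameters and all fields.

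A module $M$ is \emph{$\X$-semisimple} if it is the sum of its weight spaces
$$M_\eta=\{v\in M\mid fv=f(\eta)v\text{ for all }f\in\F[\X]\}.$$
No finiteness is assumed. In this subsection $M$ is an $\X$-semisimple module for the relations (H1)--(H3) only.

\begin{lemma}\label{lem:rank1}
If $\al_i\in Z(\eta)$, then $M_\eta=0$. Otherwise the operator $\phi_i=t_i-b_{\al_i}(\eta)$ maps $M_\eta$ to $M_{s_i\eta}$, and the composite $\phi_i\phi_i:M_\eta\to M_\eta$ is the scalar $\Delta_{\al_i}(\eta)$.
\end{lemma}

\begin{proof}
For $v\in M_\eta$, relation (H2) gives
$$(f(\eta)-s_if)\,t_iv=(\partial_{\al_i}f)(\eta)\,v.$$
If $\al_i\in Z(\eta)$, then $s_i\eta=\eta$, so the left side has no component in $M_\eta$. Since $(\partial_{\al_i}f)(\eta)\ne0$ for some $f$, we get $v=0$. Otherwise the equation reads $(f(\eta)-s_if)\phi_iv=0$. The last assertion is equivalent to (H1).
\end{proof}

Fix a weight $\zeta$ and write $M_w=M_{w\zeta}$. We regard $\phi_i:M_w\to M_{s_iw}$ as attached to the step from $A_w$ to $A_{s_iw}$.

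\begin{lemma}\label{lem:rank2}
Let $m=m_{ij}<\infty$, and consider the ridge of $A_w$ on which $w^{-1}\al_i$ and $w^{-1}\al_j$ vanish.

{\rm(i)} If the ridge lies on no singular wall, then $B_{ij}=\phi_i\phi_j\cdots-\phi_j\phi_i\cdots$ on $M_w$.

{\rm(ii)} Suppose that it lies on exactly one singular wall $H_\beta$. Number the alcoves as for \eqref{eq:Phi}, so that $A_w=C_k$ with $k\le m-1-k$. Then
$$B_{ij}=\pm(\partial_\beta\Phi_k)(\zeta)\,\phi\quad\text{on }M_w,$$
where $\phi$ is the product of the intertwining operators along $C_k,C_{k+1},\dots,C_{m-1-k}$.
\end{lemma}

\begin{proof}
Let $\tilde H$ be the algebra generated by $\F[\X],t_i,t_j$ subject to (H1) and (H2). Let $\tilde W$ be the infinite dihedral group on $s_i,s_j$. The assignment $t_l\mapsto s_lc_{-\al_l}+b_{\al_l}$ defines a homomorphism $\tilde H\to\F(\X)\rtimes\tilde W$. It is injective, because the alternating words in $t_i,t_j$ span $\tilde H$ over $\F[\X]$ and their images are independent by triangularity.

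In the larger algebra put $\phi_l=t_l-b_{\al_l}$. Then $\phi_lf=s_l(f)\phi_l$ and $\phi_l^2=\Delta_{\al_l}$. Expand $B_{ij}$ in alternating words in $\phi_i,\phi_j$. By Lusztig's result it maps to zero when $\tilde W$ is replaced by the dihedral group of order $2m$. In that group the words of length less than $m$ are distinct from each other and from the longest element $w_0$. So their coefficients vanish, and
\begin{equation}\label{eq:B}
B_{ij}=\phi_i\phi_j\cdots-\phi_j\phi_i\cdots\quad\text{in }\F(\X)\rtimes\tilde W.
\end{equation}
In particular $B_{ij}f=w_0(f)B_{ij}$. Thus $B_{ij}$ maps $M_w$ to $M_{w_0w}$.

Call an element \emph{admissible} if it has the form $g_1^{-1}Yg_2^{-1}$, where $Y\in\tilde H$, $g_1,g_2\in\F[\X]$ and $g_1(w_0w\zeta)g_2(w\zeta)\ne0$. It induces a map $M_w\to M_{w_0w}$: apply $Y$, project, and divide by this scalar. Clearing denominators shows that the map depends only on the element, and does so additively.

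The two words in \eqref{eq:B} correspond to the two galleries from $A_w$ to the opposite alcove. In case (i) they are admissible, and they induce the composites of the operators of Lemma~\ref{lem:rank1}. This proves (i).

In case (ii), take $\beta$ positive on $A_w$. In each word replace the letter $\phi_l$ which crosses $H_\beta$ by $t_l-b_{\al_l}$. The two terms containing $t_l$ are admissible, as we see by moving the denominators on each side of $t_l$ outwards. They induce zero. Indeed, the letters to the right of $t_l$ map $M_w$ to the weight space of $C_0$ or $C_{m-1}$, which vanishes by Lemma~\ref{lem:rank1}.

In each of the other two terms, move $b_{\al_l}$ to the right and cancel $k$ pairs of equal adjacent letters. Both terms leave the word $\phi$. The coefficients on its right are $-w(b_\beta\Phi_k)$ and
$$-w(b_\beta\Delta_{\beta_{m-k}}\cdots\Delta_{\beta_{m-1}})=-w(b_\beta\,s_\beta\Phi_k).$$
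The difference of the two terms is the admissible element $\pm\phi\cdot w(\partial_\beta\Phi_k)$. Since $s_\beta$ fixes $\zeta$, the operator $\phi$ maps $M_w$ into $M_{w_0w}$, and (ii) follows.
\end{proof}

\subsection{$\X$-semisimple modules}\label{ss:ss}
Now let $M$ be an $\X$-semisimple $\HH$-module whose weights lie in one orbit $\W\zeta$. By Lemma~\ref{lem:rank1}, this includes every irreducible $\X$-semisimple module. Fix $D$ and $G$ as in Lemma~\ref{lem:orbit}. All indices $w,w_1,\dots$ in this subsection lie in $\W^D$. Note that $M_{wg}=M_w$ for $g\in G$.

To a step $w\to\omega w$ $(\omega\in\Omega)$ attach the operator $\omega$. To a step $w\to s_iw$, with $\beta=w^{-1}\al_i$, attach $\phi_i$ if $\beta\in P(\zeta)$, and $c_\beta(\zeta)^{-1}\phi_i$ otherwise. Crossing a wall and returning gives $0$ for a $P$-wall and $1$ for any other wall.

A braid move on a gallery in $D$ preserves the walls crossed, and by Lemma~\ref{lem:rank2}(i) it preserves the product of the operators. So the product along a minimal gallery is a well-defined map
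$$\theta(w_1,w):M_w\to M_{w_1},$$
and $\theta(w_1g,wg)=\theta(w_1,w)$ for $g\in G$.

By Tits' theorem \cite[Theorem 3.3.1]{BB}, every word can be reduced by braid moves and deletions of $s_is_i$. Hence the product along any gallery from $w$ to $w_1$ is zero if some $P$-wall is crossed twice, and is $\theta(w_1,w)$ otherwise. In particular
\begin{equation}\label{eq:comp}
\theta(w_2,w_1)\theta(w_1,w)=
\begin{cases}
0&\text{if a $P$-wall separates $A_{w_1}$}\\[-2pt]
&\text{from both $A_w$ and $A_{w_2}$},\\
\theta(w_2,w)&\text{otherwise}.
\end{cases}
\end{equation}
By Lemmas~\ref{lem:orbit} and \ref{lem:rank1}, the submodules of $M$ correspond to the $\theta$-stable families of subspaces $M'_w\subset M_w$ with $M'_{wg}=M'_w$ for $g\in G$.

For $\lm\in L_\zeta$ define the \emph{translation operator}
$$\Theta_\lm^w=\theta(w+\lm,w)\in\operatorname{End}(M_w).$$
We have $\Theta^{wg}_\lm=\Theta^w_{g\lm}$ for $g\in G$. We write $\Theta_\lm$ for the family of these operators over all $w$.

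\begin{lemma}\label{lem:Theta}
{\rm(i)} $\Theta^{w_1}_\lm\theta(w_1,w)=\theta(w_1,w)\Theta^w_\lm$.

{\rm(ii)} $\Theta_\lm\Theta_\mu=0$ if $\beta'(\lm)\beta'(\mu)<0$ for some $\beta\in P(\zeta)$. Otherwise $\Theta_\lm\Theta_\mu=\Theta_{\lm+\mu}$.

{\rm(iii)} Let $w_1=s_iw$ and $\beta=w^{-1}\al_i\in P(\zeta)$. If $\beta'(\lm)>0$, both sides of {\rm(i)} vanish. If $\beta'(\lm)<0$, then
$$\Theta^w_\lm=\theta(w+\lm,w_1)\theta(w_1,w),\qquad
\Theta^{w_1}_\lm=\theta(w_1,w)\theta(w,w_1-\lm).$$
\end{lemma}

\begin{proof}
For (i) it suffices to take $w_1=s_iw$; put $\beta=w^{-1}\al_i$. The two sides correspond to the paths $w\to w_1\to w_1+\lm$ and $w\to w+\lm\to w_1+\lm$. The only wall which can be crossed twice is $H_\beta$ on the first path and $H_\beta+\lm$ on the second. In both cases this happens exactly when $\beta'(\lm)>0$. So \eqref{eq:comp} gives (i) and the first part of (iii). If $\beta'(\lm)<0$, then $\beta$ is negative on $A_w+\lm$ and positive on $A_{w_1}-\lm$, which gives the rest of (iii).

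For (ii), a wall $H_\beta$ can be crossed twice on the path $w\to w+\mu\to w+\mu+\lm$ only if $\beta'(\lm)\beta'(\mu)<0$. Suppose that this holds for some $\beta\in P(\zeta)$. The $L_\zeta$-translates of $H_\beta$ are equally spaced $P$-walls, and each of the two steps crosses at least one of them. The last one crossed in the first step is crossed again in the second.
\end{proof}

\subsection{Representations associated with skew triples}
Let $(\zeta,\sigma,F)$ be a skew triple. For $\beta\notin Z(\zeta)$ put
$$
\hat c_\beta=\begin{cases}
c_\beta(\zeta)&\text{if }\beta\notin P(\zeta),\\
1&\text{if }\beta\in P(\zeta)\text{ and }\beta'<0\text{ on }\sigma,\\
0&\text{otherwise}.
\end{cases}
$$
On the space $\F[\W^F]$ with basis $\{v_w\mid w\in\W^F\}$, define
\begin{equation}\label{eq:action}
\begin{gathered}
fv_w=f(w\zeta)v_w,\qquad \omega v_w=v_{\omega w},\\
t_iv_w=b_\beta(\zeta)v_w+\hat c_\beta\,v_{s_iw}\qquad(\beta=w^{-1}\al_i).
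\end{gathered}
\end{equation}
Here $\beta\notin Z(\zeta)$ by (S1). If $s_iw\notin\W^F$, then $\hat c_\beta=0$ and the last term is omitted.

\begin{theorem}\label{th:construct}
The formulas \eqref{eq:action} define an action of $\HH$ which commutes with the right action of $\Gamma$.
\end{theorem}

\begin{proof}
The relations (H2), (H3) and the commutation with $\Gamma$ are immediate. Relation (H1) follows from $\hat c_\beta\hat c_{-\beta}=\Delta_\beta(\zeta)$. We check $B_{ij}v_w=0$ according to the number of singular walls through the corresponding ridge.

If there is none, the two galleries of Lemma~\ref{lem:rank2}(i) cross the same walls in the same directions. So they give the same product of coefficients $\hat c_\beta$.

If there is exactly one, use Lemma~\ref{lem:rank2}(ii). We have $\phi v_w=0$ unless $C_{m-1-k}\subset F$. In that case $k_-+k_+=m-1$, and $\Phi_k$ is the product of $\Phi_{k_-}$ with a function regular at $\zeta$. Now $\Phi_{k_-}(\zeta)=0$, and $(\partial_\beta\Phi_{k_-})(\zeta)=0$ by (S2). The Leibniz rule gives $(\partial_\beta\Phi_k)(\zeta)=0$.

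If there are at least two, they are equally spaced, being permuted by their own reflections. By (S1) the sector containing $A_w$ has at least three alcoves. Since $m_{ij}\le6$, we must have $m_{ij}=6$, and $A_w$ is the middle one of three alcoves. Its two neighbors in the sector lie outside $F$. So $t_i$ and $t_j$ act on $v_w$ by scalars, and $B_{ij}v_w=0$ because $m_{ij}$ is even.
\end{proof}

For a representation $\rho$ of $\Gamma$, put
$$\V(\zeta,\sigma,F,\rho)=\F[\W^F]\otimes_{\F\Gamma}\rho.$$
This is an $\X$-semisimple module, which we denote by $M$ for the moment. Choose $D\supset F$, so that $\Gamma\subset G$. For $w\in\W^D$,
\begin{equation}\label{eq:wtspace}
M_w=\bigoplus_{g\in G/\Gamma,\ wg\in\W^F}v_{wg}\otimes\rho.
\end{equation}
The cones $g\sigma$ of the summands are distinct, since $gF$ is the $g\sigma$-region containing $A_w$.

For $w\in\W^F$, the operator $\theta(w_1,w)$ sends $v_w\otimes u$ to $v_{w_1}\otimes u$ if $w\le w_1$, and to $0$ otherwise. For $\lm\in L_\zeta$ we have $w\le w+\lm$ if and only if $\lm$ lies in the closure $\bar\sigma$. Indeed, if $\beta\in P(\zeta)$ and $\beta'(\lm)<0$, then some $\Z\lm$-translate of $\beta$ is positive on $A_w$ and negative on $A_w+\lm$. Consequently:
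\begin{equation}\label{eq:onV}
\text{$\Theta^w_\lm$ maps $v_{wg}\otimes\rho$ bijectively to itself if $\lm\in g\bar\sigma$, and to $0$ if not.}
\end{equation}

\begin{theorem}\label{th:irr}
If $\rho$ is irreducible, then so is $\V(\zeta,\sigma,F,\rho)$.
\end{theorem}

\begin{proof}
Let $M'$ be a nonzero submodule. For $w\in\W^F$ put $\rho_w=\{u\mid v_w\otimes u\in M'\}$. The cones $g\sigma$ in \eqref{eq:wtspace} are distinct and of equal dimension. So by \eqref{eq:onV} the translation operators separate the summands, and some $\rho_w$ is nonzero.

We have $\rho_{wg}=g^{-1}\rho_w$ for $g\in\Gamma$, and $\rho_w\subset\rho_{w_1}$ for $w\le w_1$. Let $\lm\in\sigma\cap L_\zeta$. Then $\rho_w\subset\rho_{w+\lm}=\tau_\lm\rho_w$, and equality holds since $\dim\rho<\infty$. By \eqref{eq:directed} all the $\rho_w$ coincide. Their common value is a nonzero subrepresentation, hence all of $\rho$.
\end{proof}

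\subsection{Classification of $\X$-semisimple modules}

\begin{theorem}\label{th:main}
The assignment $(\zeta,\sigma,F,\rho)\mapsto\V(\zeta,\sigma,F,\rho)$ induces a bijection between the following sets:
\begin{enumerate}
\item[(a)] the $\W$-conjugacy classes of quadruples in which $(\zeta,\sigma,F)$ is a skew triple and $\rho$ is an isomorphism class of irreducible representations of $\Gamma(\zeta,\sigma,F)$;
\item[(b)] the isomorphism classes of irreducible $\X$-semisimple $\HH$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Conjugation by $g\in\W$ gives an isomorphic module, through $v_w\otimes u\mapsto v_{wg^{-1}}\otimes u$. So the map is well defined by Theorem~\ref{th:irr}. In Steps 1--4 we prove that it is surjective. Let $M$ be an irreducible $\X$-semisimple module, and use the notation of Section~\ref{ss:ss}.

\smallskip
({\it Step 1}) We find the cone. First, a nilpotent family $\Theta_\lm$ is zero. Indeed, the spaces $\sum_{\mu\in G\lm}\Theta^w_\mu M_w$ form a submodule. It is proper because the finitely many $\Theta_\mu$ commute and are nilpotent.

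Let $\sigma$ be a cone of maximal dimension containing some $\lm\in L_\zeta$ with $\Theta_\lm\ne0$. It exists since $\Theta_0=1$. If $\mu\in\bar\sigma\cap L_\zeta$, then $k\lm-\mu\in\sigma$ for large $k$, and $\Theta_\mu\Theta_{k\lm-\mu}=\Theta_\lm^k\neq0$. Hence $\Theta_\mu\ne0$. We may therefore replace $\lm$ by the sum of its conjugates under the stabilizer $G_\sigma$ of $\sigma$ in $G$, and assume that $G_\sigma$ fixes $\lm$.

If $\mu\notin\bar\sigma$, then $\Theta_\lm\Theta_\mu=0$. For by Lemma~\ref{lem:Theta}(ii) this product is either zero or $\Theta_{\lm+\mu}$, and in the latter case $\lm+\mu$ lies in a cone of larger dimension. In particular the product of any two different members of $\{\Theta_\mu\}_{\mu\in G\lm}$ is zero.

The sum $S=\sum_{\mu\in G\lm}\Theta_\mu$ is an endomorphism of $M$. It is nonzero, since $S\Theta_\lm=\Theta_\lm^2$, and so it is invertible. Put $N_w=\Theta_\lm^wM_w$. It follows that $\Theta_\lm^w$ is bijective on $N_w$, and that
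\begin{equation}\label{eq:N}
M_w=\bigoplus_{g\in G/G_\sigma}N_{wg}.
\end{equation}

The family $N$ is $\theta$-stable, and $N_{wg}=N_w$ for $g\in G_\sigma$. Any subfamily $N'$ with these two properties is $0$ or $N$. This follows from \eqref{eq:N}, because the spaces $\bigoplus_gN'_{wg}$ form a submodule.

\smallskip
({\it Step 2}) We show that $\theta(w_1,w)N_w=0$ if $A_w$ and $A_{w_1}$ lie in different $\sigma$-regions. Let $N'_{w_1}$ be the sum of these images over all such $w$. By \eqref{eq:comp}, $N'$ is a subfamily as in Step 1.

Suppose that $N'=N$, and fix $w$ with $N_w\ne0$. By iteration we find, for every $k$, an element $w_k$ such that $\theta(w,w_k)N_{w_k}\ne0$ and at least $k$ $P$-walls parallel to $\sigma$ separate $A_{w_k}$ from $A_w$. So $P(\zeta)$ is infinite. By Lemma~\ref{lem:orbit}, $\zeta(\xi)$ is a root of unity and $\W^D/L_\zeta$ is finite.

Passing to a subsequence, we may assume that $w_k=w_*-\lm_k$ with $w_*$ fixed and $\lm_k\in L_\zeta$. We may also assume that, for each of the finitely many linear parts $\beta'$ of roots, the sequence $\beta'(\lm_k)\in\Z\delta$ is constant or strictly monotone. For large $k$ and all $l>k$, no wall then separates $A_{w_k}$ from both $A_{w_l}$ and $A_w$. Hence
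$$\theta(w,w_l)=\theta(w,w_k)\,\Theta^{w_l}_{\lm_l-\lm_k}.$$
The sequence $\beta'(\lm_k)$ is nonconstant for some $\beta\in P(\zeta)$ whose wall is parallel to $\sigma$. So $\lm_l-\lm_k\notin\bar\sigma$, and the right side vanishes on $N_{w_l}$ by Step 1. This contradiction shows that $N'=0$.

\smallskip
({\it Step 3}) We find the region. Consider a step $w\to s_iw$ with $\beta=w^{-1}\al_i$. If $\beta\notin P(\zeta)$, the map $\theta:N_w\to N_{s_iw}$ is bijective. If $\beta\in P(\zeta)$, it is bijective when $\beta'<0$ on $\sigma$ and zero otherwise, by Lemma~\ref{lem:Theta}(iii) and Step 2. Thus $\theta(w_1,w):N_w\to N_{w_1}$ is bijective whenever $w\le w_1$. By \eqref{eq:comp} these bijections are compatible with composition.

Choose a $\sigma$-region $F\subset D$ with $N_w\ne0$ for some $w\in\W^F$. By \eqref{eq:directed}, $N_w\ne0$ for all $w\in\W^F$. Lemma~\ref{lem:rank1} now gives (S1). At a ridge as in (S2), apply Lemma~\ref{lem:rank2}(ii) with $k=k_-$. The operator $\phi$ crosses no $P$-wall, so it is injective. As $B_{ij}=0$, we get $(\partial_\beta\Phi_{k_-})(\zeta)=0$. So $(\zeta,\sigma,F)$ is skew.

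\smallskip
({\it Step 4}) Let $\rho$ be the direct limit of the $N_w$ over $(\W^F,\le)$. It comes with isomorphisms $\iota_w:\rho\to N_w$ such that $\theta(w_1,w)\iota_w=\iota_{w_1}$ for $w\le w_1$. For $g\in\Gamma$ the map $\iota_w^{-1}\iota_{wg}$ is independent of $w$, because $\theta(w_1g,wg)=\theta(w_1,w)$. These maps make $\rho$ a representation of $\Gamma$.

Comparing Step 3 with \eqref{eq:action}, we see that $v_w\otimes u\mapsto\iota_w(u)$ is a homomorphism $\V(\zeta,\sigma,F,\rho)\to M$. Let $\rho_1\ne0$ be a subrepresentation of $\rho$. Then $\V(\zeta,\sigma,F,\rho_1)$ maps onto $M$. By \eqref{eq:wtspace} and \eqref{eq:N} this forces $\iota_w\rho_1=N_w$, so $\rho_1=\rho$. Hence $\rho$ is irreducible, and $M\cong\V(\zeta,\sigma,F,\rho)$ by Theorem~\ref{th:irr}.

\smallskip
({\it Step 5}) We prove injectivity. Suppose that $\V(\zeta,\sigma,F,\rho)\cong\V(\zeta_1,\sigma_1,F_1,\rho_1)$. By Lemma~\ref{lem:orbit} we may conjugate so that $\zeta_1=\zeta$ and $F,F_1\subset D$.

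By \eqref{eq:onV}, $G\sigma$ is the set of cones of maximal dimension on which $\Theta$ is nonzero. So we may assume $\sigma_1=\sigma$. Fix $\lm\in\sigma\cap L_\zeta$. Then $\Theta^w_\lm\ne0$ exactly when $A_w\subset gF$ for some $g\in G_\sigma$. So we may assume $F_1=F$.

For $w\in\W^F$ the image of $\Theta_\lm^w$ is $v_w\otimes\rho$. The isomorphism therefore has the form $v_w\otimes u\mapsto v_w\otimes\chi_w(u)$. It commutes with $\theta$, so $\chi_w=\chi_{w_1}$ for $w\le w_1$, and $\chi_w$ is independent of $w$. The equality $\chi_{wg}=\chi_w$ for $g\in\Gamma$ says that $\chi_w:\rho\to\rho_1$ is an isomorphism of representations.
\end{proof}

\begin{corollary}
Let $\F$ be algebraically closed. Every weight space of an irreducible $\X$-semisimple module has dimension at most $[\W:L]$. Moreover
$$\dim\V(\zeta,\sigma,F,\rho)=\sharp(\W^F/\Gamma)\cdot\dim\rho,$$
and this is finite if and only if $\zeta(\xi)$ is a root of unity or $\W^F$ is finite.
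\end{corollary}

\begin{proof}
There are at most $[G:G_\sigma]$ summands in \eqref{eq:wtspace}, and
$$\dim\rho\le[\Gamma:\Gamma\cap L]\le[G_\sigma:L_\zeta].$$
The product is at most $[G:L_\zeta]\le[\W:L]$. The remaining assertions follow from the construction and Lemma~\ref{lem:orbit}.
\end{proof}

\subsection{The classification for $GL_n$}
Let $q\ne1$, and let $\bL$ be a diagram of degree $n$ with $s$ pieces. By Proposition~\ref{pr:diag}, \eqref{eq:action} becomes an action on the span of the standard tableaux on $\bL$. With $\varrho=c_T(i)/c_T(i+1)$, it reads
\begin{gather*}
x_iv_T=c_T(i)v_T,\qquad \xi v_T=p^{-1}v_T,\qquad \pi v_T=v_{\pi T},\\
t_iv_T=\frac{q-1}{1-\varrho}\,v_T+\hat c\,v_{s_iT}.
\end{gather*}
Here $\hat c=(1-q\varrho)/(1-\varrho)$ if $\varrho\ne q^{\pm1}$. If $\varrho=q^{\pm1}$, then $\hat c=1$ when an arrow leads from the piece of $i$ to the piece of $i+1$, and $\hat c=0$ otherwise. Call this module $\V(\bL)$.

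Suppose that $d<\infty$. Let $T^{(k)}$ be the composite of $T$ with the translation of the $k$-th piece by $(1,1)$. For $z\in(\F^\times)^s$, let $\V(\bL,z)$ be the quotient of $\V(\bL)$ by the relations $v_{T^{(k)}}=z_kv_T$.

\begin{theorem}\label{th:GL}
Let $n\ge2$, let $\F$ be a field of any characteristic, and let $q,p\in\F^\times$ with $q\ne1$. The irreducible $\X$-semisimple $\HH_n(q)$-modules on which $\xi$ acts by $p^{-1}$ are listed, without repetition, as follows.

{\rm(i)} If $p$ has infinite order, they are the $\V(\bL)$, where $\bL$ runs over the diagrams of degree $n$.

{\rm(ii)} If $p$ has finite order $d$ and $\F$ is algebraically closed, they are the $\V(\bL,z)$, where $\bL$ runs over the diagrams of degree $n$ and $z$ assigns an element of $\F^\times$ to each piece. These modules are finite-dimensional. If all pieces are strips, the dimension is $n!\,d^n$.

In both cases all nonzero weight spaces are one-dimensional.
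\end{theorem}

\begin{proof}
The lists follow from Theorem~\ref{th:main} and Proposition~\ref{pr:diag}. Since $G$ acts trivially on $\R L_\zeta$, there is at most one summand in \eqref{eq:wtspace}, and $\dim\rho=1$.

If all pieces are strips, the classes $[\zeta_1],\dots,[\zeta_n]$ are distinct. So $D=E$ and $G=dL$. The region $F$ is given by one condition $0<y(j)-y(i)<d$ for each pair of adjacent diagonals of a strip. Hence every alcove lies in a $G$-translate of $F$, and all $n!\,d^n$ elements of $\W\zeta$ occur as weights.
\end{proof}

Over an arbitrary field the list in (ii) remains valid with $z$ replaced by an irreducible representation of $\Z^s$.

\begin{remark}
For the remaining value $q=1$ we have $Z(\zeta)=P(\zeta)=\emptyset$. So there is one cone, $F=E$, and $\Gamma$ is the stabilizer of $\zeta$. Let $n_1,n_2,\dots$ be the multiplicities of the classes $[\zeta_1],\dots,[\zeta_n]$. By Theorem~\ref{th:main}, the irreducible modules with weights in $\W\zeta$ correspond to the irreducible representations of $\prod_k\mathfrak S_{n_k}$ if $d=\infty$, and of $\prod_k(\Z\wr\mathfrak S_{n_k})$ if $d<\infty$.
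\end{remark}

\begin{remark}
Let $q$ have infinite order, let $p=q^{-\kappa}$ with $\kappa\ge1$, and let all contents be powers of $q$. A diagram is then either one piece of type (III) with $r=1$, or a set of pieces of type (I). These are the connected and the disconnected periodic skew diagrams without empty rows, up to diagonal shift. This case of Theorem~\ref{th:GL}(i) is the classification theorem of \cite{SV}.
\end{remark}

\begin{example}
Let $n=2$, $p=1$ and $q\neq1$. Take two strips of one diagonal each, with contents $1$ and $q$, and direct every edge from the first to the second. With a suitable normalization, $\V(\bL,z)$ has a basis $v_1,v_2$ of weights $(1,q)$ and $(q,1)$ in which
$$t_1v_1=qv_1+v_2,\qquad t_1v_2=-v_2,\qquad \pi v_1=z_2v_2,\qquad\pi v_2=z_1v_1.$$
This module is irreducible and $\phi_1\phi_1=0$, yet $\phi_1v_1\neq0$. So the vanishing lemma for intertwining operators in \cite[Section 4.2]{SV}, which holds in the range of their classification theorem, does not extend to $\xi=1$. In particular the cone cannot be omitted from Theorem~\ref{th:main}.
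\end{example}

\end{document}
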